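\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Minkowski polytopes of spherical designs]
{The sharp rate of convergence of Minkowski polytopes of spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical $n$-design on $\sph$ determines a convex polytope whose facets
have equal areas and have the points of the design as outer normals. C.~An
asked how fast these polytopes approach the unit ball. We prove that for
$d\ge3$ the Hausdorff distance is $O(n^{-2}\log n)$ for every design and
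every positive cubature formula of degree $n$. We also show that this order
is attained, even by designs with $O(n^{d-1})$ points. The upper estimate is
a special case of a stability theorem: a smooth convex body of positive
curvature is determined among all convex bodies, up to translation and an
error $O(n^{-2}\log n)$, by the moments of order at most $n$ of its surface
area measure. In the $L^p$-metrics with $p<\infty$ the logarithm disappears.
\end{abstract}
\maketitle

\section{Introduction and summary of main results}

\subsection{Notation and basic facts}
Fix $d\ge3$ and put $m=d-1$. The unit sphere $\sph$ of $\R^d$ carries the
surface measure $\sigma$, of total mass $\omega$, and the geodesic distance
$\rho$. We write $B(x,r)$ for the cap $\{y:\rho(x,y)\le r\}$, $\|\cdot\|_p$
for the norm of $L^p(\sigma)$, and $\Delta$ for the Laplace--Beltrami
operator. The spherical harmonics of degree $k$ form the space $\HH_k$, and
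$\Pi_n=\HH_0\oplus\dots\oplus\HH_n$. Absolutely continuous measures are
identified with their densities, and $\mu\perp E$ means that
$\int f\,d\mu=0$ for all $f\in E$. Positive constants are denoted by $c$ and
$C$. Unless otherwise stated, they depend only on $d$ and on the body $L$ of
Theorem~\ref{t1}.

For $f\in C^2(\sph)$, let $Df(x)$ be the gradient at $x\in\sph$ of the
$1$-homogeneous extension of $f$. The Hessian of this extension, restricted
to $x^\perp$, is
\[
Qf(x)=\nabla^2f(x)+f(x)I,
\]
where $\nabla^2$ is the covariant Hessian. Its operator norm is denoted by
$|Qf(x)|$. Along a unit speed great circle with tangent $\tau$ one has
$f''+f=Qf(\tau,\tau)$. Hence
\begin{equation}\label{taylor}
|f(y)-Df(x)\cdot y|\le\tfrac12\|Qf\|_\infty\,\rho(x,y)^2,\qquad x,y\in\sph .
\end{equation}

A convex body is a compact convex set $K\subset\R^d$ with interior points.
Its support function is $h_K(x)=\max_{z\in K}z\cdot x$, and
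$\|h_K-h_L\|_\infty$ is the Hausdorff distance between $K$ and $L$. The
surface area measure $S_K$ assigns to a Borel set $E\subset\sph$ the area of
the set of boundary points of $K$ having an outer normal in $E$.

We regard the mixed area measure $S(f_1,\dots,f_m)$ as a symmetric
multilinear function on the space of differences of support functions. This
space contains $C^2(\sph)$. We put $S_f=S(f,\dots,f)$, so that $S_{h_K}=S_K$
and $S_1=\sigma$. The following facts can be found in
\cite[Chapters 2 and 5]{Sc}. On support functions, $S$ is nonnegative and
weakly continuous. On $C^2$ functions, its density is the mixed discriminant
of $Qf_1,\dots,Qf_m$; in particular $S_f=\det Qf$. Finally,
$S(f_1,\dots,f_m)\perp\HH_1$, and
\begin{equation}\label{sym}
\int_{\sph}f_0\,dS(f_1,\dots,f_m)\quad\text{is symmetric in }f_0,\dots,f_m.
\end{equation}

\subsection{Minkowski polytopes of cubature formulae}
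A positive cubature formula $X$ of degree $n$ consists of distinct nodes
$x_1,\dots,x_N\in\sph$ and weights $a_i>0$ such that
\[
\int_{\sph}f\,d\sigma=\sum_{i=1}^Na_if(x_i),\qquad f\in\Pi_n .
\]
It is a spherical $n$-design if $a_i=\omega/N$ for all $i$. Designs exist
for every $N\ge Cn^{m}$ \cite{BRV}, and for $N=(n+1)^2$ when $d=3$
\cite{GLW}. A polytope is attached to $X$ by Minkowski's theorem
\cite[Sections 8.1 and 8.2]{Sc}.

\begin{thmA}
Let $\mu\ge0$ be a finite measure on $\sph$ with $\mu\perp\HH_1$ which is
not concentrated on a great subsphere. Then $\mu=S_K$ for a convex body $K$,
unique up to translation. If $\mu$ has finite support, then $K$ is a
polytope.
\end{thmA}

For $n\ge2$ this applies to $\sum_ia_i\delta_{x_i}$. The resulting
\emph{Minkowski polytope} $P_X$ has facet normals $x_i$ and facet areas
$a_i$. We measure its distance from the unit ball by
\[
\delta(X)=\min_{z\in\R^d}\|h_{P_X-z}-1\|_\infty .
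\]

These polytopes were studied by An \cite{An}, who obtained a rate of
convergence valid for all designs \cite[Theorem 5.6]{An}. In
\cite[Section 9.1]{An} he asks whether the rate can be improved. His
Conjecture 9.4 predicts a faster rate on $\mathbb S^2$ for designs with
$(n+1)^2$ points that satisfy a uniform spectral lower bound.

The general stability theory of the Minkowski problem gives H\"older
estimates with exponents of order $1/d$ (see \cite{HS,AM} and
\cite[Section 8.5]{Sc}). The same is true of the estimate of Kousholt and
Kiderlen \cite{KK} for two bodies with the same surface tensors up to rank
$n$, that is, with $S_K-S_L\perp\Pi_n$. A loss of this kind is unavoidable
if one only uses that $S_{P_X}$ is within $O(1/n)$ of $\sigma$ in the bounded
Lipschitz metric. Indeed, cutting a cap of radius $r$ off the ball moves the
body by about $r^2$ and its area measure by only $O(r^d)$. Second order
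convergence is known for the related Oliker--Prussner discretization of the
Monge--Amp\`ere equation when the nodes are translation invariant
\cite{NZ}. The nodes of a cubature formula need have no such structure.

Our purpose is to find the exact order of $\sup_X\delta(X)$, the supremum
being taken over all $n$-designs or over all positive formulae of degree $n$.

\subsection{Summary of main results}
The first theorem compares an arbitrary convex body with a smooth one.

\begin{thm}\label{t1}
Let $L$ be a convex body with $C^\infty$ boundary and positive Gauss
curvature. Let $n\ge2$, and let $K$ be a convex body with
$S_K-S_L\perp\Pi_n$, translated so that $h_K-h_L\perp\HH_1$. Then
\begin{align}
\|h_K-h_L\|_\infty&\le Cn^{-2}\log n,\label{sup}\\
\|h_K-h_L\|_p&\le C_pn^{-2},\qquad 1\le p<\infty.\label{lp}
\end{align}
Moreover, if $z\in\partial K$ has the outer unit normal $x$, then
\begin{equation}\label{grad}
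|z-Dh_L(x)|\le Cn^{-1}.
\end{equation}
\end{thm}

Taking for $L$ the unit ball leads to the following estimates.

\begin{thm}\label{t2}
If $X$ is a positive cubature formula of degree $n\ge2$ with $N$ nodes, then
\[
cN^{-2/(d-1)}\le\delta(X)\le Cn^{-2}\log n,
\]
and every facet of $P_X$ has diameter at most $C/n$.
\end{thm}

In particular, $cn^{-2}\le\delta(X)\le Cn^{-2}\log n$ for every $n$-design
with $(n+1)^2$ points on $\mathbb S^2$. Thus the exponent in An's problem is
$2$, and no spectral hypothesis is needed to reach it. The last theorem shows
that the logarithm cannot be removed, even for designs whose size has the
optimal order.

\begin{thm}\label{t3}
For all sufficiently large $n$ and every integer $N\ge Cn^{d-1}$, there is a
spherical $n$-design $X$ with $N$ points such that
\[
\delta(X)\ge cn^{-2}\log n .
\]
\end{thm}

Section 2 collects four lemmas. Theorem~\ref{t1} is proved in Section 3,
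where we show that each dyadic block of $h_K-h_L$ is $O(n^{-2})$.
Theorems~\ref{t2} and~\ref{t3} are proved in Section 4. The passage from one
scale to the next by compactness follows the method of Avellaneda and Lin
\cite{AL}. A large scale linearization of the Monge--Amp\`ere equation with
rough data was developed for optimal transport in \cite{GHO}. Our use of
\eqref{sym} to move derivatives between factors is the spherical form of a
familiar property of Hessian determinants (see, for example, \cite{BJ}).

The constant $C$ in Theorem~\ref{t3} is not explicit. We therefore do not
decide whether the logarithm occurs when $d=3$ and $N$ is exactly $(n+1)^2$.

\section{Four auxiliary lemmas}

Fix $\phi\in C^\infty[0,\infty)$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on
$[2,\infty)$. For $j\ge0$, let $V_j$ be the operator which multiplies $\HH_k$
by $\phi(2^{-j}k)$. It acts on measures, reproduces $\Pi_{2^j}$, takes values
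in $\Pi_{2^{j+1}}$, and has a kernel of the form $G_j(x\cdot y)$. We put
\[
U_0=V_0,\qquad U_j=V_j-V_{j-1}\quad(j\ge1),\qquad
\|f\|_*=\sup_{j\ge0}\|U_jf\|_\infty .
\]
The first lemma is essentially known.

\begin{lem}\label{l1}
With $Q$ acting in the variable $y$,
\begin{equation}\label{ker}
|G_j(x\cdot y)|+4^{-j}|QG_j(x\cdot y)|\le C2^{jm}(1+2^j\rho(x,y))^{-m-3}.
\end{equation}
For $s=1,2$ and $1\le p\le\infty$,
\begin{align}
\|f-V_jf\|_p&\le C4^{-js}\|\Delta^sf\|_p,&&f\in C^{2s}(\sph),\label{jack}\\
\|f\|_{C^s}&\le C2^{js}\|f\|_*,&&f\in\Pi_{2^j}.\label{bern}
\end{align}
\end{lem}

\begin{proof}
By \cite[Lemma 3.3]{BD}, in the form stated in \cite[Lemma 2.2]{D},
\[
|G_j^{(i)}(\cos\theta)|\le C_{i,\ell}\,2^{j(m+2i)}(1+2^j\theta)^{-\ell},
\qquad 0\le\theta\le\pi,
\]
for all $i,\ell\ge0$. Let $x'$ be the projection of $x$ onto $y^\perp$, so
that $|x'|\le\rho(x,y)$. Then
$QG_j=G_j''\,x'\otimes x'+(G_j-(x\cdot y)G_j')I$, which gives \eqref{ker}. In
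particular the $V_j$ are uniformly bounded on $L^p$, and \eqref{jack} follows
from Jackson's inequality \cite[Chapter 4]{DX}. For \eqref{bern}, apply
Bernstein's inequality to each term of $f=\sum_{i\le j}U_if$.
\end{proof}

Call a measure $\nu\ge0$ \emph{regular at scale $r$} if
$\nu(B(x,r))\le Cr^m$ for all $x$. Covering larger caps by caps of radius
$r$, we see that such a measure satisfies
\begin{equation}\label{reg}
\int_{\sph}(1+\rho(x,y)/s)^{-m-1}\,d\nu(y)\le Cs^m,\qquad s\ge r .
\end{equation}

\begin{lem}\label{l2}
Let $K$ be a convex body and $0<r\le1$. Suppose that $\|h_K-F\|_\infty\le r^2$
for some $F\in C^2(\sph)$ with $\|QF\|_\infty\le A$. Then
$|z-DF(x)|\le C_Ar$ whenever $z\in\partial K$ has the outer unit normal $x$.
Furthermore, $S_K(B(x,r))\le C_Ar^m$ for all $x$.
\end{lem}

\begin{proof}
Put $\zeta=z-DF(x)$. Since $z\cdot x=h_K(x)$ and $DF(x)\cdot x=F(x)$, we have
$|\zeta\cdot x|\le r^2$. Let $y=x\cos r+\tau\sin r$, where $\tau$ is a unit
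vector in $x^\perp$. From $z\cdot y\le h_K(y)$ and \eqref{taylor} we get
$\zeta\cdot y\le(1+A/2)r^2$. Hence $\zeta\cdot\tau\le C_Ar$ for all such
$\tau$, and $|\zeta|\le C_Ar$.

The map $DF$ is $A$-Lipschitz on $\sph$. So all boundary points with a normal
in $B(x,r)$ lie in one Euclidean ball of radius $C_Ar$. The part of a convex
surface inside a ball has no more area than the boundary of the ball.
\end{proof}

The next lemma controls the nonlinear terms. Its first part requires no
smoothness of the bodies.

\begin{lem}\label{l3}
Let $\psi\in C^2(\sph)$.

{\rm(a)} If $h_2,\dots,h_m$ are support functions and $e$ is a difference of
support functions, then
\[
\Bigl|\int\psi\,dS(e,h_2,\dots,h_m)\Bigr|
\le\|e\|_\infty\int|Q\psi|\,dS(1,h_2,\dots,h_m).
\]

{\rm(b)} If $f_1\in\Pi_{2^a}$, $f_2\in\Pi_{2^b}$ and
$f_3,\dots,f_m\in C^2(\sph)$, then
\[
\Bigl|\int\psi\,dS(f_1,\dots,f_m)\Bigr|\le
C4^{\min\{a,b\}}(1+|a-b|)\|Q\psi\|_1\|f_1\|_*\|f_2\|_*
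\prod_{l=3}^m\|Qf_l\|_\infty .
\]
\end{lem}

\begin{proof}
(a) By \eqref{sym}, the integral on the left equals
$\int e\,dS(\psi,h_2,\dots,h_m)$. We have $-|Q\psi|I\le Q\psi\le|Q\psi|I$,
and mixed discriminants of positive semidefinite matrices are nonnegative.
So if the $h_l$ are smooth, then
\[
\Bigl|\int e\,dS(\psi,h_2,\dots,h_m)\Bigr|
\le\int|e|\,|Q\psi|\,dS(1,h_2,\dots,h_m).
\]
By weak continuity this extends to arbitrary support functions.

(b) Write $f_1=\sum_{i\le a}U_if_1$ and $f_2=\sum_{j\le b}U_jf_2$. If
$i\ge j$, interchange $\psi$ and $U_if_1$ by \eqref{sym}. Bernstein's
inequality then bounds the term with indices $(i,j)$ by
\[
C\|U_if_1\|_\infty\|Q\psi\|_1\,4^j\|U_jf_2\|_\infty
\prod_{l\ge3}\|Qf_l\|_\infty .
\]
If $i<j$, interchange $\psi$ and $U_jf_2$ instead. It remains to note that
\[
\sum_{i\le a}\sum_{j\le b}4^{\min\{i,j\}}\le C4^{\min\{a,b\}}(1+|a-b|).
\qedhere
\]
\end{proof}

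The last lemma records standard facts about the linearized operator
\[
\LL f=m\,S(f,h_L,\dots,h_L).
\]
For the unit ball, $\LL=\Delta+m$.

\begin{lem}\label{l4}
The operator $\LL$ is symmetric and is a bijection of
$\{f\in C^\infty(\sph):f\perp\HH_1\}$. On this space,
\[
\|f\|_*\le C\sup_{j\ge0}4^{-j}\|U_j\LL f\|_\infty,\qquad
\|f\|_{W^{2,q}}\le C_q\|\LL f\|_q\quad(1<q<\infty).
\]
\end{lem}

\begin{proof}
Symmetry follows from \eqref{sym}. Since $Qh_L$ is smooth and positive
definite, $\LL$ is elliptic of second order with smooth coefficients. Its
kernel is $\HH_1$ (see \cite{CY} or \cite[Section 7.6]{Sc}). Its inverse on
the orthogonal complement of $\HH_1$ is therefore a pseudodifferential
operator of order $-2$. Such an operator maps $L^q$ to $W^{2,q}$ and
$B^{-2}_{\infty,\infty}$ to $B^0_{\infty,\infty}$
\cite[Chapter 13, Sections 6 and 8]{T}. Finally,
$\sup_j2^{js}\|U_jf\|_\infty$ is an equivalent norm on the Besov space
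$B^s_{\infty,\infty}$ \cite{SS}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

With a view to Theorem~\ref{t3}, we allow a small polynomial perturbation of
$L$. Let $0\le b\le J$ be integers, let $g\in\Pi_{2^b}$, and put
\[
H=h_L+g,\qquad \gamma=(1+J-b)\,4^b\|g\|_* .
\]
By \eqref{bern}, $\|g\|_{C^2}\le C\gamma$. We always take $\gamma$ so small
that $\frac12Qh_L\le QH\le2Qh_L$. Then $H$ is a support function. In this
section $K$ is a convex body, with support function $h$, such that
\begin{equation}\label{set}
S_K-S_H\perp\Pi_{2^{J+1}},\qquad w:=h-H\perp\HH_1 .
\end{equation}

First we note that
\begin{equation}\label{apriori}
\|h\|_\infty\le C .
\end{equation}
This uses only the moments of order at most $2$. They give $S_K(\sph)\le C$,
so $K$ has bounded volume by the isoperimetric inequality. They also give
$\int|z\cdot x|\,dS_K(x)\ge c|z|$ for $z\in\R^d$. For $z_0,z_1\in K$ it
follows that
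\[
d\operatorname{vol}(K)=\int(h(x)-z_0\cdot x)\,dS_K
\ge\int\bigl((z_1-z_0)\cdot x\bigr)_+\,dS_K\ge c|z_1-z_0| .
\]
Thus $h(x)-z_0\cdot x$ is bounded. Projecting onto $\HH_1$ and using
$w\perp\HH_1$, we see that $z_0$ is bounded too. This proves \eqref{apriori}.

We shall establish, by induction on $k$, the property
\begin{equation}\tag{$P_k$}
\|w\|_*\le4^{-k}\qquad\text{and}\qquad\|w-V_kw\|_\infty\le4^{-k}.
\end{equation}
By \eqref{bern}, $(P_k)$ implies that $F_k=H+V_kw$ satisfies
\begin{equation}\label{Fk}
\|QF_k\|_\infty\le C,\qquad\|h-F_k\|_\infty\le4^{-k}.
\end{equation}

The Monge--Amp\`ere measure $Mu$ of a convex function $u$ on $\R^m$ assigns
to a Borel set $E$ the Lebesgue measure of its subdifferential image
$\partial u(E)$. It is weakly continuous under locally uniform convergence
\cite[Chapter 2]{F}. We need the theorem of J\"orgens, Calabi and Pogorelov
in the following form \cite[Section 4.3]{F}.

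\begin{thmB}
If $u:\R^m\to\R$ is convex and $Mu$ is a positive constant multiple of
Lebesgue measure, then $u$ is a quadratic polynomial.
\end{thmB}

\begin{lem}\label{l5}
Given an integer $a\ge1$ and $\ve>0$, there are $k_0>a$ and $\gamma_0>0$
with the following property. If $\gamma\le\gamma_0$, $k_0\le k\le J-k_0$,
and $(P_k)$ holds, then
\[
\|w-V_{k-a}w\|_\infty\le\ve4^{-k}.
\]
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of data satisfying \eqref{set} and
$(P_k)$, with $\gamma\to0$, $k\to\infty$ and $J-k\to\infty$, and there are
points $x\to x_\infty$ such that
\begin{equation}\label{contra}
|w(x)-V_{k-a}w(x)|>\ve r^2,\qquad r=2^{-k}.
\end{equation}
The index of the sequence is suppressed. Identify $x^\perp$ isometrically
with $\R^m$, extend $h$ homogeneously, and set
\[
\ell(z)=DF_k(x)\cdot z,\qquad u(y)=r^{-2}(h-\ell)(x+ry),\quad y\in\R^m .
\]
By \eqref{taylor} and \eqref{Fk},
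\begin{equation}\label{growth}
|h(z)-\ell(z)|\le C(r+\rho(x,z))^2,\qquad z\in\sph .
\end{equation}
So the convex functions $u$ are locally uniformly bounded. Along a
subsequence they converge locally uniformly to a convex function $u_\infty$.

We claim that $Mu_\infty=\det Qh_L(x_\infty)\,dy$. Let
$\pi(y)=(x+ry)/|x+ry|$. Up to a translation independent of $y$ and the factor
$r^{-1}$, the set $\partial u(y)$ is the projection onto $x^\perp$ of the
face of $K$ with normal $\pi(y)$. Consequently, for
$\varphi\in C_c^\infty(\R^m)$,
\[
\int\varphi\,dMu=r^{-m}\int\Phi\,dS_K,
\]
where $\Phi(\pi(y))=(x\cdot\pi(y))\varphi(y)$, and $\Phi=0$ outside the range
of $\pi$. The function $\Phi$ is bounded, is supported in a cap $B(x,Rr)$,
and has Lipschitz constant at most $C_\varphi/r$. Here $R\ge1$ depends only
on $\varphi$. We use the Lipschitz bound on $B(x,2Rr)$ and the support
condition outside this cap. Together with \eqref{ker}, they give
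\[
|\Phi(z)-V_J\Phi(z)|\le C_\varphi2^{k-J}(1+\rho(x,z)/r)^{-m-1}.
\]
The measure $S_K$ is regular at scale $r$ by \eqref{Fk} and Lemma~\ref{l2},
and $S_H$ has a bounded density. Since $V_J\Phi\in\Pi_{2^{J+1}}$, we conclude
from \eqref{set} and \eqref{reg} that
\[
r^{-m}\Bigl|\int\Phi\,d(S_K-S_H)\Bigr|\le C_\varphi2^{k-J}\to0 .
\]
On the other hand $\|g\|_{C^2}\to0$, so that
$r^{-m}\int\Phi\,dS_H\to\det Qh_L(x_\infty)\int\varphi\,dy$. This proves the
claim.

By Theorem B, $u_\infty$ is a quadratic polynomial. Let $z'$ be the
projection of $z$ onto $x^\perp$, and define $P\in\Pi_2$ by
\[
P(z)=\ell(z)+r^2u_\infty(z'/r).
\]
For each fixed $R$ we have $h-P=o(r^2)$ uniformly on $B(x,Rr)$. By
\eqref{growth}, $|h-P|=O((r+\rho(x,\cdot))^2)$ on the whole sphere. As
$V_{k-a}P=P$ and $a$ is fixed, \eqref{ker} yields
\[
|h(x)-V_{k-a}h(x)|\le|(h-P)(x)|+\int|G_{k-a}(x\cdot z)|\,|(h-P)(z)|\,d\sigma(z)
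=o(r^2).
\]
Finally, by \eqref{jack},
\[
\|H-V_{k-a}H\|_\infty\le C_a\bigl(r^4\|\Delta^2h_L\|_\infty
+r^2\|\Delta g\|_\infty\bigr)=o(r^2).
\]
The last two estimates contradict \eqref{contra}.
\end{proof}

Lemma~\ref{l5} improves the high frequency part of $w$. We now use the
equation to improve the remaining part.

\begin{lem}\label{l6}
There are $\gamma_0>0$ and integers $k_0,J_0$, depending only on $L$, such
that $(P_{J-k_0})$ holds whenever $\gamma\le\gamma_0$ and $J\ge J_0$. In
particular, $\|w\|_\infty\le CJ4^{-J}$ under these conditions.
\end{lem}

\begin{proof}
Let $a$ be a large integer and $\ve$ a small positive number, both to be
chosen. The constants $C$ below do not depend on them until they are fixed.
Take $k_0$ and $\gamma_0$ from Lemma~\ref{l5}. Suppose that $(P_k)$ holds for
some $k$ with $k_0\le k\le J-k_0$, and put
\[
v=V_{k-a}w,\qquad e=w-v,\qquad F=H+v .
\]
Then $v\in\Pi_{2^{k-a+1}}$ and $v\perp\HH_1$. Lemmas~\ref{l1} and~\ref{l5}
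give
\begin{equation}\label{ve}
\|v\|_*\le C4^{-k},\qquad\|Qv\|_\infty\le C4^{-a},\qquad
\|e\|_\infty\le\ve4^{-k}.
\end{equation}
If $a$ is large, $F$ is a support function.

Since $h=F+e$, the measure $S_K-S_F$ is a sum of $m$ terms
$S(e,h_2,\dots,h_m)$ with $h_l\in\{h,F\}$. By multilinearity and positivity,
each $S(1,h_2,\dots,h_m)$ is at most $\nu:=S_{1+h+F}$. The measure $\nu$ is
regular at scale $2^{-k}$, by Lemma~\ref{l2} applied with the smooth function
$1+F_k+F$. Lemma~\ref{l3}(a) now gives
\begin{equation}\label{rough}
\Bigl|\int\psi\,d(S_K-S_F)\Bigr|\le C\ve4^{-k}\int|Q\psi|\,d\nu,\qquad
\psi\in C^2(\sph).
\end{equation}

Let $j\le k$, and let $\psi$ be the kernel of $U_j$ with its first variable
fixed. Then $\int|Q\psi|\,d\nu\le C4^j$ by \eqref{ker} and \eqref{reg}, while
$U_j(S_K-S_H)=0$ by \eqref{set}. Hence
$\|U_j(S_F-S_H)\|_\infty\le C\ve4^{j-k}$. For $j>k$ we use only that
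$\|S_F-S_H\|_\infty\le C\|Qv\|_\infty\le C4^{-a}$. In both cases,
\begin{equation}\label{diff}
4^{-j}\|U_j(S_F-S_H)\|_\infty\le C(\ve+4^{-a})4^{-k}.
\end{equation}

Next, expand
\begin{equation}\label{expand}
S_F-S_H=\LL v+\mathcal R .
\end{equation}
Here $\mathcal R$ is a sum of a bounded number of terms $S(v,f_2,\dots,f_m)$
with $f_2\in\{v,g\}$ and $f_3,\dots,f_m\in\{h_L,g,v\}$. For $0\le i\le J$ one
has
\[
4^{\min\{i,b\}}(1+|i-b|)\le4^b(1+J-b).
\]
Using this with $i=k-a+1$, we deduce from Lemma~\ref{l3}(b) and \eqref{ve}
that
\begin{equation}\label{rem}
\Bigl|\int\psi\,\mathcal R\,d\sigma\Bigr|
\le C(4^{-a}+\gamma)4^{-k}\|Q\psi\|_1,\qquad\psi\in C^2(\sph).
\end{equation}
In particular,
$4^{-j}\|U_j\mathcal R\|_\infty\le C(4^{-a}+\gamma)4^{-k}$ for all $j$.
Together with \eqref{diff}, \eqref{expand} and Lemma~\ref{l4}, this yields
\[
\|w\|_*\le\|v\|_*+C\|e\|_\infty\le C(\ve+4^{-a}+\gamma)4^{-k}.
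\]
Also,
\[
\|w-V_{k+1}w\|_\infty=\|e-V_{k+1}e\|_\infty\le C\ve4^{-k}.
\]
We now fix $a$ and $\ve$, and then decrease $\gamma_0$, so that both right
hand sides are at most $4^{-k-1}$. Thus $(P_k)$ implies $(P_{k+1})$ for
$k_0\le k\le J-k_0$.

It remains to start the induction. Consider any sequence of data with
$\gamma\to0$ and $J\to\infty$. By \eqref{set} and the density of polynomials,
$S_K\to S_L$ weakly. By \eqref{apriori}, every subsequence of the bodies $K$
has a convergent subsequence. The limit has area measure $S_L$, so it has
interior points and is a translate of $L$ by Theorem A. The condition
$w\perp\HH_1$ forces it to be $L$. Hence $\|w\|_\infty\to0$. It follows that
$(P_{k_0})$ holds once $\gamma_0$ is small enough and $J_0\ge2k_0$ is large
enough.

So $(P_k)$ holds with $k=J-k_0$, and
\[
\|w\|_\infty\le\sum_{j\le k}\|U_jw\|_\infty+\|w-V_kw\|_\infty
\le(k+2)4^{-k}\le CJ4^{-J}.\qedhere
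\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $g=0$, and define $J$ by $2^{J+1}\le n<2^{J+2}$. If $J<J_0$, all three
estimates follow from \eqref{apriori}. Let $J\ge J_0$ and $k=J-k_0$, so that
$2^k$ is comparable to $n$. Lemma~\ref{l6} gives \eqref{sup}. By \eqref{bern}
we have $|DF_k-Dh_L|\le C2^{-k}$, so \eqref{grad} follows from \eqref{Fk} and
Lemma~\ref{l2}.

For \eqref{lp} we may assume $p>1$; let $q$ be the conjugate exponent. We keep
the notation $v,e,F,\nu,\mathcal R$ of the last proof for this value of $k$.
By \eqref{ve}, it suffices to estimate $\|v\|_p$. For smooth $\psi$,
\eqref{expand} and \eqref{set} give
\[
\int\psi\,\LL v\,d\sigma=\int(\psi-V_k\psi)\,d(S_F-S_L)
+\int V_k\psi\,d(S_F-S_K)-\int\psi\,\mathcal R\,d\sigma .
\]
The first and third terms are $O(4^{-k}\|\psi\|_{W^{2,1}})$, by \eqref{jack}
and \eqref{rem}.

For the second term, let $Y,Y'$ range over the rotation fields
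$x_i\partial_j-x_j\partial_i$. They commute with $V_k$. Every great circle is
traversed at unit speed by a linear combination of them with bounded
coefficients. Hence
\[
|QV_k\psi|\le|V_k\psi|+C\sum_{Y,Y'}|V_k(YY'\psi)| .
\]
By \eqref{ker}, \eqref{reg} and Fubini's theorem,
$\int|V_kf|\,d\nu\le C\|f\|_1$. So \eqref{rough} shows that the second term
is also $O(4^{-k}\|\psi\|_{W^{2,1}})$.

Now let $\varphi\perp\HH_1$ be smooth, and solve $\LL\psi=\varphi$ by
Lemma~\ref{l4}. Then
\[
\Bigl|\int v\varphi\,d\sigma\Bigr|=\Bigl|\int\psi\,\LL v\,d\sigma\Bigr|
\le C4^{-k}\|\psi\|_{W^{2,1}}\le C_p4^{-k}\|\varphi\|_q .
\]
Since $v\perp\HH_1$ and the projection onto $\HH_1$ is bounded on $L^q$,
duality gives $\|v\|_p\le C_p4^{-k}$.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

From now on $L$ is the unit ball. Thus $h_L=1$, $Dh_L(x)=x$ and
$\LL=\Delta+m$.

\begin{proof}[Proof of Theorem~\ref{t2}]
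The upper bound is \eqref{sup}, and the bound for the facets follows from
\eqref{grad}. For the lower bound we may assume that $\delta=\delta(X)<1$, and
we translate $P_X$ so that $\|h_{P_X}-1\|_\infty=\delta$. If $c$ is small, the
caps of radius $r=cN^{-1/m}\le1$ about the nodes do not cover $\sph$. Choose
$x$ outside all of them. The point $z=(1-\delta)x/\cos r$ satisfies
$z\cdot x_i\le1-\delta\le h_{P_X}(x_i)$ for every $i$, so it lies in $P_X$.
Hence $(1-\delta)/\cos r\le1+\delta$, that is, $\delta\ge\tan^2(r/2)$.
\end{proof}

For Theorem~\ref{t3} we first construct a smooth body of revolution which
exhibits the logarithm. Its support function carries a small ripple along the
meridians. The quadratic effect of this ripple has the same sign on every
dyadic annulus about the pole.

\begin{lem}\label{l7}
Let $\eta>0$ be sufficiently small, and let $n\ge n_0(d,\eta)$. Then there
are an integer $b$ with $n\le2^b\le Cn$ and a polynomial $g\in\Pi_{2^b}$ with
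$g\perp\HH_1$, such that $S_{1+g}-\sigma\perp\Pi_n$ and
\[
\|g\|_*\le C\eta\,4^{-b},\qquad\|g\|_\infty\ge c\,\eta^24^{-b}\log n .
\]
The constants $c$ and $C$ do not depend on $\eta$.
\end{lem}

\begin{proof}
Let $2^{s-1}<n\le2^s$. Put $b=s+s_0$ and $\lambda=2^b$, where the integer
$s_0\ge1$ will depend only on $d$. Let $\theta$ be the distance from a fixed
pole. We call a function of $\theta$ zonal, and primes denote derivatives in
$\theta$. Set
\[
g_1=\eta\lambda^{-2}\cos\lambda\theta\in\Pi_\lambda .
\]
For zonal $g\in\Pi_\lambda$, the function
$\mathcal R(g)=\det(I+Qg)-1-\LL g$ is zonal and orthogonal to $\HH_1$. Define
\[
\Gamma(g)=g_1-V_sg_1-\LL^{-1}V_s\mathcal R(g).
\]
This is again a zonal element of $\Pi_\lambda$, and it is orthogonal to
$\HH_1$. If $\lambda^2\|g\|_*\le1$, then \eqref{bern}, Lemma~\ref{l3}(b) and
Lemma~\ref{l4} give
\[
\|\Gamma(g)\|_*\le C_1\eta\lambda^{-2}+C_2\lambda^2\|g\|_*^2,
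\]
with $C_1,C_2$ independent of $s_0$. So for small $\eta$, the continuous map
$\Gamma$ preserves the ball $\|g\|_*\le2C_1\eta\lambda^{-2}$ in the space of
zonal elements of $\Pi_\lambda$. By Brouwer's theorem it has a fixed point $g$
there. Put $f=\det(I+Qg)$. Then $|f|\le C$, and
\[
f-1=\LL g+\mathcal R(g)=(I-V_s)\bigl(\LL g_1+\mathcal R(g)\bigr)\perp\Pi_n .
\]

Only the lower bound for $\|g\|_\infty$ remains. We have
$g-g_1\in\Pi_{2^{s+1}}$ and $\|g-g_1\|_*\le C\eta\lambda^{-2}$. So
$|g'-g_1'|\le C2^{-s_0}\eta/\lambda$ by \eqref{bern}. Fix $s_0$ so that this
is at most $\eta/(4\lambda)$. Then
\begin{equation}\label{ripple}
(g')^2\ge\eta^2\lambda^{-2}\bigl(\tfrac12\sin^2\lambda\theta-\tfrac1{16}\bigr).
\end{equation}

The eigenvalues of $Qg$ are $g''+g$ and, with multiplicity $m-1$,
\[
\beta=g'\cot\theta+g .
\]
For small $\eta$ we have $|\beta|\le1$ and $|g|\le1$. Since
$((1+\beta)\sin\theta)'=(1+g+g'')\cos\theta$ and
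$f=(1+g+g'')(1+\beta)^{m-1}$, integration gives
\begin{equation}\label{ode}
\bigl((1+\beta)^m-1\bigr)\sin^m\theta
=m\int_0^\theta(f(t)-1)\sin^{m-1}t\,\cos t\,dt .
\end{equation}

Let $r=n^{-1/(m+4)}$. Choose a smooth function $\chi$ supported in $[r,1]$,
with $0\le\chi\le1$, $\chi=1$ on $[2r,\frac12]$, $\int|\chi'|=2$, and
$|\chi^{(i)}|\le Cr^{-i}$ for $i\le4$. Put
\[
\kappa(\theta)=\frac{\chi(\theta)}{\sin^{m-1}\theta\,\cos^2\theta},\qquad
\Psi(\theta)=\cos\theta\int_\theta^\pi\kappa(t)\,dt .
\]
The function $\Psi$ is a constant multiple of $\cos\theta$ for $\theta\le r$,
and it vanishes for $\theta\ge1$. It is therefore smooth on $\sph$, and
$\|\Delta^2\Psi\|_\infty\le Cr^{-m-4}=Cn$. Multiply \eqref{ode} by $\kappa$
and integrate. Since $f-1\perp\Pi_n$ and $V_{s-2}\Psi\in\Pi_n$, \eqref{jack}
yields
\begin{equation}\label{int}
\Bigl|\int_0^1\bigl((1+\beta)^m-1\bigr)
\frac{\chi\sin\theta}{\cos^2\theta}\,d\theta\Bigr|
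\le C\Bigl|\int_{\sph}(f-1)(\Psi-V_{s-2}\Psi)\,d\sigma\Bigr|\le Cn^{-3}.
\end{equation}

Because $m\ge2$ and $\beta\ge-1$, we have
$(1+\beta)^m-1\ge m\beta+\beta^2$. The linear term is a derivative:
$\beta\sin\theta/\cos^2\theta=(g/\cos\theta)'$. After an integration by
parts, its contribution to \eqref{int} is at most $C\|g\|_\infty$ in absolute
value. For the quadratic term we use
$\beta^2\ge\frac12(g')^2\cot^2\theta-|g|$. We obtain
\[
\int_{2r}^{1/2}\frac{(g')^2}{\sin\theta}\,d\theta\le C\|g\|_\infty+Cn^{-3}.
\]
On the other hand $\lambda r\ge1$, so that
\[
\int_{2r}^{1/2}\frac{\sin^2\lambda\theta}{\theta}\,d\theta
=\frac12\log\frac1{4r}+O(1).
\]
By \eqref{ripple} and $\sin\theta\le\theta$, the integral of
$(g')^2/\sin\theta$ is thus at least $c\eta^2\lambda^{-2}\log n$ for large
$n$. The term $Cn^{-3}$ is negligible when $n\ge n_0(d,\eta)$, and the lemma
follows.
\end{proof}

To pass from this body to a design, we use the following special case of the
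theorem of Dai and Feng on doubling weights \cite[Theorem 1.1]{DF}. The
constant in their theorem depends on the weight only through its doubling
constant.

\begin{thmC}
Let $\frac12\le f\le2$ on $\sph$ and $\int f\,d\sigma=\omega$. For all
integers $t\ge1$ and $N\ge C_dt^{d-1}$, there are $N$ distinct points
$x_1,\dots,x_N\in\sph$ such that
\[
\frac\omega N\sum_{i=1}^NP(x_i)=\int_{\sph}Pf\,d\sigma,\qquad P\in\Pi_t .
\]
\end{thmC}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\eta$ be small and $n$ large, and take $b$ and $g$ from Lemma~\ref{l7}.
Put $H=1+g$ and
\[
J=b+\lceil2\log_2(1/\eta)\rceil .
\]
In the notation of Section 3, $\gamma\le C\eta\log(1/\eta)$. So for small
$\eta$ we have $\gamma\le\gamma_0$, and the density $f$ of $S_H$ lies between
$\frac12$ and $2$. Also $\int f\,d\sigma=\omega$.

Apply Theorem C with $t=2^{J+1}\le C\eta^{-2}n$. For every
$N\ge C(\eta^{-2}n)^{d-1}$ we obtain a set $X$ of $N$ points. It is a
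spherical $n$-design, because $f-1\perp\Pi_n$. After a translation, $K=P_X$
satisfies \eqref{set}. For $n$ large in terms of $\eta$ we have
$J_0\le J\le3\log n$, and Lemma~\ref{l6} gives
\[
\|h_K-1-g\|_\infty\le CJ4^{-J}\le C\eta^44^{-b}\log n .
\]
By Lemma~\ref{l7}, therefore,
\[
\|h_K-1\|_\infty\ge(c\eta^2-C\eta^4)4^{-b}\log n .
\]
Fix $\eta$, depending only on $d$, so small that the factor in parentheses is
positive. Finally, $h_K-1\perp\HH_1$, and the orthogonal projection onto
$\HH_1$ is bounded on $C(\sph)$. Hence $\|h_K-1\|_\infty\le C\delta(X)$, and
$\delta(X)\ge cn^{-2}\log n$.
\end{proof}

\end{document}
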